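# Edgeworth expansions of every order for singular observables under the i.i.d. moment condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernando and Schindler proved a central limit theorem, a mixing local limit theorem and a first-order Edgeworth expansion for certain unbounded oscillating observables over full-branch expanding maps. We remove their restrictions linking growth, oscillation and expansion rates, and we obtain expansions of every order. An observable in $L^p$ has an expansion with error $o(n^{-(p-2)/2})$, as in the i.i.d. case. For unbounded observables in their class, non-arithmeticity and a Cramér-type condition hold automatically unless the map is unimodal, and the exponent $p$ is then optimal for each observable. We apply the results to the Riemann zeta function sampled along the Boolean-type transformation.

## 1. Introduction

### 1.1 Setting

Divide $I=(0,1)$ into consecutive intervals $I_1,\dots,I_k$, $k\ge2$. Let $T$ map each $I_a$ monotonically onto $I$. Assume that the inverse branches $h_a$ extend to $C^{1+\vartheta}$ maps on $[0,1]$, $0<\vartheta\le1$, with $0<|h_a'|\le\eta<1$. This includes the piecewise $C^2$ maps of [FS]. Call $T$ *unimodal* if $k=2$ and the two branches have opposite orientations.

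Let $\mu$ be the absolutely continuous invariant probability measure. It is mixing, and its density is Hölder and bounded away from zero. Norms $\|\cdot\|_q$ refer to $\mu$, and $q'$ is the conjugate exponent. For a real observable $f$ put $S_n=\sum_{j<n}f\circ T^j$.

Let $\mathcal S$ be the class of locally Lipschitz $f:I\to\mathbb R$ such that, for some $b\ge0$,
$$|f'(x)|\le C\,(x(1-x))^{-b}\quad\text{a.e.}$$
It contains the observables in the main theorems of [FS].

More generally, let $Z\subset[0,1]$ be a closed set containing $0,1$ whose $\varepsilon$-neighbourhood has measure $O(\varepsilon^c)$ for some $c>0$. Let $\mathcal S(Z)$ consist of the real $f$ that are locally Lipschitz off $Z$ and satisfy $|f'|\le C\operatorname{dist}(\cdot,Z)^{-b}$ for some $b\ge 0$.

Call a measurable $f$ *tame* if, for some $c>0$,
$$\int_0^1\min\{1,\operatorname{osc}(f,(x-\varepsilon,x+\varepsilon)\cap I)\}\,dx=O(\varepsilon^c),$$
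where osc is the essential oscillation. Every $f\in\mathcal S(Z)$ is tame, because the integrand is $O(\varepsilon^{1/(b+1)})$ when $\operatorname{dist}(x,Z)\ge2\varepsilon^{1/(b+1)}$. A probability measure $\nu=W\mu$ is *admissible* if $W$ is bounded and tame. Examples are $\mu$, Lebesgue measure, and all measures with BV density.

Two functions are *cohomologous* if they differ by $u\circ T-u$ with $u$ measurable. We call $f$ *arithmetic* if $e^{itf}=z\,u\circ T/u$ a.e. for some $t\ne0$, some constant $z$ and some measurable $u$ with $|u|=1$.

**Property $E(p)$.** Let $p\ge2$ be real and $r=\lfloor p\rfloor-2$. We say that $E(p)$ holds for $\nu$ if there are $A\in\mathbb R$, $\sigma>0$ and polynomials $Q_j$ such that
$$\sup_{x}\Big|\nu\Big(\frac{S_n-nA}{\sigma\sqrt n}\le x\Big)-\Phi(x)-\Phi'(x)\sum_{j=1}^r\frac{Q_j(x)}{n^{j/2}}\Big|=o\big(n^{-(p-2)/2}\big).$$
Here $\Phi$ is the standard normal distribution function. Thus $E(2)$ is the central limit theorem (CLT), and $E(r+2)$ is the Edgeworth expansion of order $r$. In our positive results,
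$$A=\mu(f),\qquad\sigma^2=\operatorname{Var}_\mu f+2\sum_{j\ge1}\operatorname{Cov}_\mu(f,f\circ T^j).$$

**The mixing local limit theorem (MLLT)** is the statement
$$\sup_{\ell\in\mathbb R}\Big|\sigma\sqrt{2\pi n}\,\mu\big(W\,V(S_n-nA-\ell)\,U\circ T^n\big)-e^{-\ell^2/(2n\sigma^2)}\mu(W)\mu(U)\int V\Big|\to0$$
for all $V\in C_c(\mathbb R)$, $1<q\le\infty$, tame $W\in L^q$ and $U\in L^{q'}$.

### 1.2 Previous results

Fernando and Schindler [FS] consider $f\in\mathcal S$ with $|f|\le C(x(1-x))^{-\alpha}$. They prove the CLT and a mixing local limit theorem when
$$\alpha<\min\Big\{\vartheta,\frac1b,\frac12\Big\}\frac{\log\inf|T'|}{\log\sup|T'|}.$$
Their first-order expansion requires
$$3\min\{2\alpha,\max\{\alpha,\alpha+b-2\}\}<\min\{\vartheta,1/b,1/2\}.$$
Non-degeneracy and non-arithmeticity are hypotheses in their theorems. These are the best local limit and Edgeworth results I know for this class.

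The closest general results are the following.

- Götze and Hipp [GH] obtain $E(p)$, for integer $p$, for weakly dependent sequences with $p+1$ moments under a conditional Cramér condition. Lahiri [La] weakens the moment assumption to a logarithmic excess over $p$ moments.
- Hervé and Pène [HP] and Fernando and Pène [FP] develop spectral methods that come arbitrarily close to the i.i.d. moment condition. Higher orders require a separate high-frequency hypothesis.
- The dynamical expansions of all orders in [FL] and [CF] concern bounded observables.
- Gouëzel [Go] characterises weak convergence for Gibbs–Markov maps and expands the leading eigenvalue under an exact $L^p$ condition. His observables are Lipschitz on each partition element.

The CLT and Berry–Esseen bounds for many unbounded observables are also accessible by other methods [CZZ, Go, J]. The contribution here concerns the local theorem, the expansions, their sharpness, and the verification of the arithmetic hypotheses.

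### 1.3 New results

**Theorem 1.** Suppose that $T$ is not unimodal and that $f\in\mathcal S$ is not Lipschitz on $I$; for example, $f$ is unbounded. Let $p\ge2$.

(a) If $f\in L^p$, then $f$ is non-arithmetic, $\sigma>0$, the MLLT holds, and $E(p)$ holds for every admissible $\nu$.

(b) Conversely, if $E(p)$ holds for $\mu$, then $f\in L^q$ for every $q<p$.

Part (a) also holds for every $T$ and every $f\in\mathcal S$ that is not cohomologous to a function constant on each $I_a$.

The last exception is needed. For a function constant on each $I_a$, the sum $S_n$ takes $O(n^{k-1})$ values, so expansions of high order fail.

The next theorem allows singularities anywhere.

**Theorem 2.** Let $f\in L^p$, $p\ge2$, be real, tame and not cohomologous to a constant. Let $\nu$ be admissible. Then $\sigma>0$ and:

(a) If $p<3$, then $E(p)$ holds. If $p=3$, the CLT holds with error $O(n^{-1/2})$.

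(b) If $f$ is non-arithmetic, the MLLT holds. If also $p=3$, then $E(3)$ holds.

(c) Suppose that $f\in\mathcal S(Z)$ and that no measurable function $e$ satisfies
$$f'=T'\cdot e\circ T-e\quad\text{a.e.}\tag{1.1}$$
Then $f$ is non-arithmetic and $E(p)$ holds.

For the model example of [FS], $f(x)=x^{-c}\sin(1/x)$ with $c>0$, the ranges compare as follows.

| | [FS], doubling map | Theorem 1, any non-unimodal $T$ |
|---|---|---|
| MLLT | $c<\sqrt2-1\approx0.414$ | $c<1/2$ |
| Order 1 | $c<\sqrt{7/6}-1\approx0.080$ | $c<1/3$; false for $c>1/3$ |
| Order $r\ge2$ | not treated | $c<1/(r+2)$; false for $c>1/(r+2)$ |

We do not decide the borderline case in which $f\notin L^p$ but $f\in L^q$ for all $q<p$.

*Remark.* The statements in [FS] allow initial weights with no regularity, but some regularity is necessary. If $E(3)$ held for all absolutely continuous $\nu$, the uniform boundedness principle would bound $\sqrt n(1_{\{S_n\le nA\}}-\frac12)$ in $L^\infty$, which is impossible. The same argument applied to $\sqrt n\,V(S_n-nA)$ excludes arbitrary $W\in L^q$, $q<\infty$, from the MLLT.

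Now consider $\mathsf B(t)=\frac12(t-1/t)$ on $\mathbb R$, with invariant and initial measure $d\mathsf m=dt/(\pi(1+t^2))$. The substitution $t=\cot\pi x$ conjugates it to the doubling map.

**Theorem 3.** Let $0<\beta<1$, and let $\psi(t)$ be the real part, the imaginary part or the modulus of $\zeta(\beta+it)$. Consider the sums $\sum_{j<n}\psi\circ\mathsf B^j$, and let $p\ge2$.

(a) For every $\beta\in(0,1)$, $\psi$ is non-arithmetic, $\sigma>0$, and the CLT and MLLT hold.

(b) $E(p)$ holds if $p(\frac12-\beta)<1$ and $p\le4$. It fails whenever $p(\frac12-\beta)>1$. In particular, the first-order expansion holds for $\beta>1/6$ and fails for $\beta<1/6$.

(c) For $\beta=\frac12$, $E(p)$ holds for all $p<12$. In particular, the expansion of order nine holds.

(d) For $\beta=\frac12$, $E(p)$ holds for all $p$ if and only if the Lindelöf hypothesis holds. In that case the restriction $p\le4$ in (b) can be dropped.

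In [FS], the CLT and MLLT for $\zeta$ need $\beta>3-2\sqrt2$ and assume non-degeneracy or non-arithmeticity. The first-order expansion on the critical line also assumes the Lindelöf hypothesis.

A formally verified proof of the Riemann hypothesis was announced in November 2026 (see [RH]). Nothing below uses it. Granting it, the Lindelöf hypothesis holds, and (d) gives expansions of every order for $\frac12\le\beta<1$.

**Method.** We use an $L^q$ version of Keller's oscillation spaces [K]. Multiplication in these spaces costs some regularity but no integrability beyond Hölder's inequality, which is why exactly $p$ moments suffice. Iterating the resolvent identity along a chain of spaces follows [GL, HP], and gaining one order in the eigenvalue is as in [Go]. At high frequencies we obtain cancellation by changing one symbol, in the spirit of [GH], and iterate in a frequency-dependent norm as in [D]. The alternative (1.1) is a singular version of a dichotomy known for smooth roof functions [AGY].

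## 2. Function spaces

For a word $w=a_1\dots a_n$ put $h_w=h_{a_1}\circ\dots\circ h_{a_n}$. The interval $I_w=h_w(I)$ is an *$n$-cylinder* and has length at most $\eta^n$. Let $P$ be the transfer operator of $T$ with respect to $\mu$. We use the standard bounded distortion estimates
$$P^nu=\sum_{|w|=n}g_w\,u\circ h_w,\qquad\sum_{|w|=n}g_w=1,\qquad g_w\asymp\mu(I_w),\tag{2.1}$$
$$|g_w(x)-g_w(y)|\le C\mu(I_w)|x-y|^\vartheta,\qquad\mu(h_wE)\asymp\mu(I_w)\mu(E).\tag{2.2}$$
The constants do not depend on $w$ or on the measurable set $E$.

Throughout, $f$ is real and tame. Let $d_m$ be the function equal to $\min\{1,\operatorname{osc}(f,J)\}$ on each $m$-cylinder $J$. Tameness gives $\theta<1$ with
$$\|d_m\|_1\le C\theta^m.\tag{2.3}$$
As $0\le d_m\le1$, the norm $\|d_m^\kappa\|_q$ also decays exponentially for all $\kappa>0$ and $q<\infty$.

For a cylinder $J$, let $u_J$ and $\|u\|_{q,J}$ be the mean and the $L^q$ norm of $u$ for the normalised restriction of $\mu$ to $J$. Define three functions by their values on each $m$-cylinder $J$:
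$$\mathsf E_mu=u_J,\qquad M_m^qu=\|u\|_{q,J},\qquad O_m^qu=\|u-u_J\|_{q,J}.$$
For every constant $z$ we have $\|u-u_J\|_{q,J}\le2\|u-z\|_{q,J}$. Also
$$O_m^qu\le2M_m^qu,\qquad\|M_m^qu\|_q=\|u\|_q,\qquad M_m^qu\le O_m^qu+|\mathsf E_mu|.$$

For $1<q\le\infty$ and $0<\rho<1$ set
$$[u]_{q,\rho}=\sup_{m\ge0}\rho^{-m}\|O_m^qu\|_1,\qquad\|u\|_{q,\rho}=\|u\|_q+[u]_{q,\rho}.$$
Let $B_{q,\rho}$ be the space of complex functions with finite norm. The norm is lower semicontinuous under $L^1$ convergence, and
$$\|u-\mathsf E_mu\|_1\le\rho^m[u]_{q,\rho}.\tag{2.4}$$
Hence $B_{q,\rho}$ is a Banach space whose closed unit ball is compact in $L^1$. The space grows when $q$ decreases or $\rho$ increases.

Put $\mathcal B_q=\bigcup_{\rho<1}B_{q,\rho}$. A family is *bounded*, or $o(|t|^s)$, *in $\mathcal B_q$* if it is so in one fixed $B_{q,\rho}$.

**Lemma 4.** (a) If $1/q=1/q_1+1/q_2<1$ and $\tilde\rho=\rho^{1-1/q}$, then
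$$\|uv\|_{q,\tilde\rho}\le C\|u\|_{q_1,\rho}\|v\|_{q_2,\rho}.$$

(b) A family that is bounded in $\mathcal B_q$ and tends to zero in $L^q$ tends to zero in $\mathcal B_q$.

*Proof.* (a) From $uv-u_Jv_J=(u-u_J)v+u_J(v-v_J)$ we get
$$O_m^q(uv)\le2\,O_m^{q_1}u\;M_m^{q_2}v+2\,M_m^{q_1}u\;O_m^{q_2}v.$$
Put $\kappa=(1-1/q)/(1-1/q_1)\in[1-1/q,1]$, so that $1/q_2'=\kappa+(1-\kappa)/q_1$. Hölder's inequality gives
$$\int O_m^{q_1}u\;M_m^{q_2}v\,d\mu\le\|O_m^{q_1}u\|_1^{\kappa}\,\|O_m^{q_1}u\|_{q_1}^{1-\kappa}\,\|v\|_{q_2}\le2\tilde\rho^{\,m}\|u\|_{q_1,\rho}\|v\|_{q_2}.$$
The other term is symmetric, and $\|uv\|_q\le\|u\|_{q_1}\|v\|_{q_2}$.

(b) Since $\|O_m^qu\|_1\le\min\{\rho^m[u]_{q,\rho},2\|u\|_q\}$, we have $[u]_{q,\sqrt\rho}^2\le2[u]_{q,\rho}\|u\|_q$. ∎

Bounded tame functions lie in $\mathcal B_\infty$. With $\langle t\rangle=\max\{1,|t|\}$, the oscillation of $e^{itf}$ on an $m$-cylinder is at most $2\langle t\rangle d_m$. So $(e^{itf})_{|t|\le1}$ is bounded in $\mathcal B_\infty$.

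For real $s\ge0$ write $r_s(y)=e^{iy}-\sum_{0\le j\le s}(iy)^j/j!$. Then
$$|r_s(y)|\le C\min\{|y|^{\lfloor s\rfloor},|y|^{\lfloor s\rfloor+1}\}\le C|y|^s.\tag{2.5}$$

**Lemma 5.** Let $f\in L^p$ be tame, $1<p<\infty$. Then $f^j\in\mathcal B_{p/j}$ for integers $0\le j<p$. For every real $0<s<p$,
$$r_s(tf)=o(|t|^s)\quad\text{in }\mathcal B_{p/s}\quad\text{as }t\to0.$$

*Proof.* Put $q=p/s$ and $\kappa=\min\{1,s\}$. Suppose that $\Psi:\mathbb R\to\mathbb C$ satisfies
$$|\Psi(y)|\le K(1+|y|)^s,\qquad|\Psi(y)-\Psi(y')|\le K(1+|y|)^s|y-y'|^\kappa\quad\text{for }|y-y'|\le1.\tag{2.6}$$
Then
$$O_m^q\Psi(f)\le2K\,d_m^\kappa\,(1+M_m^pf)^s.$$
Indeed, on a cylinder $J$ with $d_m<1$, compare $\Psi(f)$ with $\Psi(f_J)$ using the second bound. On a cylinder with $d_m=1$, use the first bound. By Hölder's inequality,
$$\|O_m^q\Psi(f)\|_1\le2K\|d_m^\kappa\|_{q'}(1+\|f\|_p)^s.$$
Thus $\|\Psi(f)\|_{q,\rho}\le CK$, with $C$ and $\rho$ independent of $\Psi$. Taking $s=j\ge1$ and $\Psi(y)=y^j$ proves the first claim; the case $j=0$ is trivial.

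The functions $\Psi_t(y)=|t|^{-s}r_s(ty)$ satisfy (2.6) uniformly in $t$. For $s\ge1$ this follows from (2.5) and $r_s'=ir_{s-1}$. For $s<1$ it follows from $|e^{iy}-e^{iy'}|\le2|y-y'|^s$. So $\Psi_t(f)$ is bounded in $\mathcal B_q$. It tends to zero in $L^q$ by (2.5) and dominated convergence. Apply Lemma 4(b). ∎

## 3. The twisted operators

Put $P_tu=P(e^{itf}u)$. Then $\mu(We^{itS_n}U\circ T^n)=\mu(UP_t^nW)$, and $P_t$ has norm at most one on every $L^q$.

From now on we use only spaces $B=B_{q,\rho}$ with $\rho\ge\max\{\eta^\vartheta,\theta^{1/q'}\}$, enlarging $\rho$ when necessary. Write $[u]=[u]_{q,\rho}$.

**Lemma 6.** For all real $t$ and $n\ge0$,
$$[P_t^nu]\le C_1\rho^n[u]+C_1\langle t\rangle\|u\|_q,\tag{3.1}$$
$$\|P_t^nu\|_B\le C\langle t\rangle\big(\rho^{n/2}\|u\|_B+\|u\|_1\big).\tag{3.2}$$

*Proof.* Write $P_t^nu=\sum_{|w|=n}G_w\,u\circ h_w$, where $G_w=g_we^{itS_n\circ h_w}$. Let $|v|=m$. By (2.1) and (2.2), $|G_w|\le C\mu(I_w)$, and the oscillation of $G_w$ on $I_v$ is at most $C\mu(I_w)$ times the value on $I_{wv}$ of
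$$\epsilon=\eta^{\vartheta m}+\langle t\rangle\sum_{j<n}d_{n+m-j}\circ T^j.$$
Use the identity
$$G_w\,u\circ h_w-(G_w)_{I_v}u_{I_{wv}}=G_w\,(u\circ h_w-u_{I_{wv}})+\big(G_w-(G_w)_{I_v}\big)u_{I_{wv}}.$$
Take the norm $\|\cdot\|_{q,I_v}$, multiply by $\mu(I_v)$, and sum over $v$ and $w$. By (2.2),
$$\|O_m^qP_t^nu\|_1\le C\|O_{n+m}^qu\|_1+C\int\epsilon|u|\,d\mu.$$
Invariance of $\mu$ and (2.3) give
$$\|\epsilon\|_{q'}\le\eta^{\vartheta m}+C\langle t\rangle\sum_{l>m}\theta^{l/q'}\le C\langle t\rangle\rho^m.$$
This proves (3.1). Also
$$\|P_t^nu\|_q\le C\sum_{|w|=n}\mu(I_w)\|u\|_{q,I_w}=C\|M_n^qu\|_1\le C\rho^n[u]+C\|u\|_1.$$
To obtain (3.2), apply (3.1) for $\lceil n/2\rceil$ steps to $P_t^{\lfloor n/2\rfloor}u$, and bound that function by (3.1) and the last inequality. ∎

We use two standard theorems. Let the unit ball of $B$ be compact in $L^1$. Suppose that the $L^1$-contractions $P_t$ satisfy $\|P_t^nu\|_B\le C\gamma^n\|u\|_B+C\|u\|_1$ uniformly for $t$ near $t_*$, with $\gamma<1$.

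- *Hennion* [He]. The essential spectral radius of $P_t$ on $B$ is at most $\gamma$.
- *Keller–Liverani* [KL]. Suppose also that $\|P_t-P_{t_*}\|_{B\to L^1}\to0$ as $t\to t_*$. Take a compact subset of $\{|z|>\gamma\}$ disjoint from the spectrum of $P_{t_*}$. On that set, $R_t(z)=(z-P_t)^{-1}$ exists and is uniformly bounded on $B$ for $t$ near $t_*$, and it converges uniformly to $R_{t_*}(z)$ in the norm $B\to L^1$. Spectral projections around isolated eigenvalues in $\{|z|>\gamma\}$ keep their rank.

Both apply with $\gamma=\sqrt\rho$, since $\|(P_t-P_{t_*})u\|_1\le\|e^{i(t-t_*)f}-1\|_{q'}\|u\|_q$.

By (3.2), each $P_t$ is power bounded. Suppose $P_tu=zu$ with $|z|=1$ and $u\ne0$. Then $|u|\le P|u|$, and equality holds because the integrals agree. By ergodicity we may take $|u|=1$. Since $\mu(e^{itf}u\,\overline{z\,u\circ T})=1$, we get $e^{itf}u=z\,u\circ T$. For $t\neq0$ this makes $f$ arithmetic. For $t=0$, mixing forces $z=1$ and $u$ constant. We therefore have the following facts.

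**(P1)** There is $\tau_B\in(\sqrt\rho,1)$ with $\|P^nu-\mu(u)\|_B\le C\tau_B^n\|u\|_B$.

**(P2)** Fix $\tau\in(\tau_B,1)$. Let $\Gamma_0=\{|z|=\tau\}$ and $\Gamma_1=\{|z-1|=(1-\tau)/2\}$. For small $|t|$, $R_t(z)$ is uniformly bounded on $B$ for $z\in\Gamma_0\cup\Gamma_1$, and
$$P_t^n=\lambda(t)^n\Pi_t+\frac1{2\pi i}\oint_{\Gamma_0}z^nR_t(z)\,dz,\qquad\Pi_t=\frac1{2\pi i}\oint_{\Gamma_1}R_t(z)\,dz.$$
The projection $\Pi_t$ has rank one. As $t\to0$, $\lambda(t)\to1$ and $\Pi_tu\to\mu(u)$ in $L^1$. Any two of our spaces embed in a third, so $\lambda(t)$ is the same on both for small $t$.

**(P3)** If $f$ is non-arithmetic, $\|P_t^n\|_B$ decays exponentially, uniformly on compact subsets of $\mathbb R\setminus\{0\}$.

## 4. Small frequencies

In this section $f\in L^p$, $p\ge2$, and $\mu(f)=0$. Define the finite set
$$\Sigma=\{s\in(0,p):s\in\mathbb Z\text{ or }p-s\in\mathbb Z\}.$$
It contains $1$ and $p-1$. Call a family $(u_t)$, defined for small $t$, *regular* if it is bounded in $\mathcal B_\infty$ and there are $u^{(j)}\in\mathcal B_{p/j}$, for integers $0\le j<p$, such that
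$$u_t=\sum_{j\le s}t^ju^{(j)}+o(|t|^s)\quad\text{in }\mathcal B_{p/s},\quad\text{for every }s\in\Sigma.$$
If the family also depends on $z$, all bounds must be uniform in $z$, and the coefficients must be continuous in $z$.

**Lemma 7.** If $(u_t)$ is regular, so is $(e^{itf}u_t)$. Moreover, $\mu((e^{itf}-1)u_t)$ is a polynomial in $t$ without constant term, plus $o(|t|^p)$.

*Proof.* For $s\in\Sigma$ write
$$e^{itf}u_t=\sum_{j\le s}\frac{(it)^j}{j!}f^ju_t+r_s(tf)u_t.\tag{4.1}$$
The last term is $o(|t|^s)$ in $\mathcal B_{p/s}$ by Lemmas 5 and 4(a).

In a term with $j<s$, expand $u_t$ to order $s-j\in\Sigma$. Since $j/p+(s-j)/p=s/p$, Lemma 4(a) makes the resulting error $o(|t|^s)$ in $\mathcal B_{p/s}$.

If $j=s$ occurs, the family $f^s(u_t-u^{(0)})$ is bounded in $\mathcal B_{p/s}$. It tends to zero in $L^{p/s}$, because $u_t-u^{(0)}$ is uniformly bounded and tends to zero in $L^1$. By Lemma 4(b) it tends to zero in $\mathcal B_{p/s}$.

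The coefficient of $t^m$ obtained in this way is $\sum_{j\le m}(if)^ju^{(m-j)}/j!$. It lies in $\mathcal B_{p/m}$ and does not depend on $s$. This proves regularity.

For the second claim, use (4.1) with $s=p$ and remove the term $j=0$. By (2.5) and dominated convergence, $\|r_p(tf)\|_1=o(|t|^p)$. For $1\le j<p$, expand $u_t$ to order $p-j$ and apply Hölder's inequality. If $j=p$ occurs, use dominated convergence. ∎

**Proposition 8.** Let $\nu=W\mu$ be admissible. There are $\delta>0$ and $\tau<1$ such that, for $|t|\le\delta$,
$$\nu(e^{itS_n})=\lambda(t)^nH(t)+O(\tau^n|t|),\tag{4.2}$$
where, with real coefficients $\kappa_j,b_j$,
$$\log\lambda(t)=-\frac{\sigma^2t^2}2+\sum_{3\le j\le p}\frac{\kappa_j(it)^j}{j!}+o(|t|^p),\qquad H(t)=1+\sum_{1\le j\le p-1}b_j(it)^j+o(|t|^{p-1}).$$
If $\sigma=0$, then $f$ is cohomologous to zero.

*Proof.* Choose $B=B_{\infty,\rho}$ containing $W$. We claim that $R_t(z)W$ is regular for $z\in\Gamma_0\cup\Gamma_1$, provided $\tau$ is close enough to one.

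The argument for the claim applies Lemmas 4, 5 and 7 finitely many times. It therefore involves finitely many spaces $B'$, which are determined by $T,f,W,p$ and do not depend on $\tau$. Choose $\tau$ larger than all the corresponding $\tau_{B'}$. By (P1),
$$R_0(z)u=\frac{\mu(u)}{z-1}+\sum_{n\ge0}z^{-n-1}\big(P^nu-\mu(u)\big)$$
is then bounded on each of these spaces, uniformly on the contours. Finally choose $\delta$ by (P2) on $B$.

Put $K_tu=R_0(z)P((e^{itf}-1)u)$ and $N=\lceil p\rceil$. Iterating the resolvent identity gives
$$R_t(z)W=\sum_{l<N}K_t^lR_0(z)W+K_t^NR_t(z)W.$$
Each term of the sum is regular by Lemma 7. The last term is bounded in $\mathcal B_\infty$, because $R_t(z)W$ is.

Fix $s\in\Sigma$. Since $s/N<1$, Lemma 5 gives $e^{itf}-1=o(|t|^{s/N})$ in $\mathcal B_{Np/s}$. Applying Lemma 4(a) $N$ times shows that the last term is $o(|t|^s)$ in $\mathcal B_{p/s}$. This proves the claim. It also holds with $1$ in place of $W$.

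Integration over $\Gamma_1$ shows that $\Pi_tW$ and $v_t=\Pi_t1$ are regular. Hence $H(t)=\mu(\Pi_tW)$ has the stated expansion. On $\Gamma_0$ we have $\mu(R_t(z)W)=(z-1)^{-1}+O(|t|)$, and $\oint_{\Gamma_0}z^n(z-1)^{-1}dz=0$. This proves (4.2).

Integrating $P_tv_t=\lambda(t)v_t$ gives
$$\lambda(t)-1=\frac{\mu((e^{itf}-1)v_t)}{\mu(v_t)}.\tag{4.3}$$
By Lemma 7, the numerator is $O(|t|)$ and has an expansion to order $p$. The denominator tends to one and has an expansion to order $p-1$. So $\lambda$ and $\log\lambda$ have expansions to order $p$. The coefficients are real because replacing $t$ by $-t$ conjugates $\lambda$ and $H$.

It remains to identify the quadratic term. Put $u=\sum_{j\ge1}P^jf$, which converges in $L^p$ by Lemma 5 and (P1). Since $\mu(f)=0$, (4.3) gives $\lambda(t)=1+O(t^2)$. The first-order terms of the eigenvalue equation give $v^{(1)}=P(if+v^{(1)})$, so $v^{(1)}-iu$ is constant. By (4.3),
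$$\lambda(t)=1-\tfrac12t^2\big(\mu(f^2)+2\mu(fu)\big)+o(t^2)=1-\tfrac12\sigma^2t^2+o(t^2).$$
Finally, $P(f+u)=u$ implies $\|f+u-u\circ T\|_2^2=\|f+u\|_2^2-\|u\|_2^2=\sigma^2$. ∎

## 5. Large frequencies

In this section $f\in\mathcal S(Z)$. No moment condition is needed.

### 5.1 The effect of changing one symbol

For $\omega\in\Omega=\{1,\dots,k\}^{\mathbb N}$ put $h_{\omega,j}=h_{\omega_j}\circ\dots\circ h_{\omega_1}$, with $h_{\omega,0}=\mathrm{id}$. Since $\mu$ is invariant, there is a probability measure $\mathbb P$ on $\Omega$ with $\mathbb P[\omega_1\dots\omega_j]=\mu(h_{\omega,j}I)$. Denote concatenation by juxtaposition. By (2.2),
$$\mathbb P(\mathbf aE)\asymp\mathbb P[\mathbf a]\,\mathbb P(E)\tag{5.1}$$
uniformly over finite strings $\mathbf a$ and measurable $E\subset\Omega$. Write $\mathbb E$ for integration against $\mathbb P\times\mu$.

Choose $\gamma\in(\eta,1)$ with $\eta\gamma^{-b}<1$. The probability that $h_{\omega,j}I$ comes within $\gamma^j$ of $Z$ is $O(\gamma^{cj})$. By the Borel–Cantelli lemma, almost surely
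$$\operatorname{Lip}(f\circ h_{\omega,j})\le C(\eta\gamma^{-b})^j\quad\text{for all sufficiently large }j.\tag{5.2}$$
Thus the following series converge almost everywhere:
$$D(\omega,x)=\sum_{j\ge1}(f\circ h_{\omega,j})'(x),\qquad\Delta^{aa'}(\omega,x)=\sum_{j\ge0}\big[f(h_{\omega,j}h_ax)-f(h_{\omega,j}h_{a'}x)\big].$$
For almost every $\omega$, the function $\Delta^{aa'}(\omega,\cdot)$ is locally Lipschitz off a closed null set, and
$$\partial_x\Delta^{aa'}(\omega,x)=D(a\omega,x)-D(a'\omega,x)\quad\text{a.e.}\tag{5.3}$$

**Lemma 9.** If (1.1) has no measurable solution, then
$$\liminf_{|t|\to\infty}\sum_{a,a'}\mathbb E\big(1-\cos t\Delta^{aa'}\big)>0.\tag{C}$$
If $f\in\mathcal S$ and (C) fails, then $f$ is cohomologous to a function constant on each $I_a$. If in addition $T$ is not unimodal, then $f$ is Lipschitz on $I$.

*Proof.* Suppose that, for some $a,a'$, the derivative (5.3) is nonzero on a set $F$ of positive measure. A locally Lipschitz function has derivative zero almost everywhere on the preimage of a null set. By Fubini's theorem, the image of $(\mathbb P\times\mu)|_F$ under $\Delta^{aa'}$ is therefore absolutely continuous. By the Riemann–Lebesgue lemma, the integral of $1-\cos t\Delta^{aa'}$ over $F$ tends to $(\mathbb P\times\mu)(F)>0$. So (C) holds.

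Now suppose that (C) fails. Then $D(a\omega,x)=D(a'\omega,x)$ a.e. for all $a,a'$. With $\varsigma$ the shift on $\Omega$, the chain rule gives
$$D(\omega,x)=\sum_{l=1}^j(f\circ h_{\omega,l})'(x)+h_{\omega,j}'(x)\,D(\varsigma^j\omega,h_{\omega,j}x).\tag{5.4}$$
Hence changing the coordinate $\omega_{j+1}$ leaves $D$ unchanged almost everywhere, for every $j$. The substitutions involved preserve null sets by (5.1) and (2.2). So for almost every $x$, the function $D(\cdot,x)$ is tail measurable modulo null sets.

The tail $\sigma$-field is trivial. Indeed, by (5.1) a tail event $E$ satisfies $\mathbb P(E\cap E')\ge c\,\mathbb P(E)\mathbb P(E')$ for all cylinders $E'$, hence for all measurable $E'$, including the complement of $E$.

Thus $D(\omega,x)=e(x)$ a.e. for some measurable $e$. The case $j=1$ of (5.4) reads $e=h_a'\cdot(f'+e)\circ h_a$ for every $a$. This is (1.1).

Suppose further that $Z=\{0,1\}$. For almost every $\omega$, both (5.2) and $e=D(\omega,\cdot)$ hold. Each $h_{\omega,j}$ maps compact subsets of $I$ to compact subsets of $I$, so $e$ is locally bounded on $I$. Let $u$ be a primitive of $e$. On each $I_a$, the function $f-u\circ T+u$ is locally Lipschitz with zero derivative, hence constant.

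If $T$ is not unimodal, there are letters $a,a'$ with
$$h_a([0,\tfrac12])\cup h_{a'}([\tfrac12,1])\subset(0,1).\tag{5.5}$$
For $k\ge3$, take $a=a'=2$. For $k=2$ with equal orientations, the interior partition point has one-sided images $0$ and $1$, which gives $a$ and $a'$.

Choose $\omega$ as above with $\omega_1=a$. Every term of $D(\omega,\cdot)$ is then bounded on $(0,\frac12]$, and (5.2) controls the tail. So $e$ is bounded on $(0,\frac12]$. Choosing $\omega_1=a'$ treats $[\frac12,1)$. By (1.1), $f'$ is bounded, so $f$ is Lipschitz. ∎

### 5.2 Contraction

**Proposition 10.** Assume (C), and let $B=B_{\infty,\rho}$. There are $c>0$ and $t_0\ge2$ such that
$$\|P_t^nu\|_\infty\le Ce^{-cn/\log|t|}\|u\|_B\qquad(|t|\ge t_0,\ n\ge0).\tag{5.6}$$
Moreover, $f$ is non-arithmetic.

*Proof.* Let $\Delta_m^{aa'}$ be the partial sum of $\Delta^{aa'}$ over $0\le j\le m$. If $h_w=h_{\omega,m}$, then
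$$\Delta_m^{aa'}(\omega,x)=S_{m+1}(h_{wa}x)-S_{m+1}(h_{wa'}x).$$
By (2.3),
$$\mathbb E\min\{1,|\Delta^{aa'}-\Delta_m^{aa'}|\}\le\sum_{j>m}\|d_j\|_1\le C\theta^m.\tag{5.7}$$

For positive numbers $y_a$ with sum $Y$ and real numbers $\phi_a$, expanding the square of the modulus gives
$$\Big|\sum_ay_ae^{i\phi_a}\Big|\le Y-\frac1{2Y}\sum_{a,a'}y_ay_{a'}\big(1-\cos(\phi_a-\phi_{a'})\big).$$
For each $|w|=m$, apply this with $y_a=g_{wa}(x)\asymp\mu(I_w)$ and $\phi_a=tS_{m+1}(h_{wa}x)$. Since $\mathsf E_mu$ is constant on $I_w$, summing over $w$ and integrating in $x$ gives
$$\|P_t^{m+1}\mathsf E_mu\|_1\le\|u\|_\infty\Big(1-c\sum_{a,a'}\mathbb E\big(1-\cos t\Delta_m^{aa'}\big)\Big).$$
By (C), (5.7) and (2.4), there are $c_0\in(0,\frac14]$ and $t_0\ge2$ such that, for $|t|\ge t_0$,
$$\|P_t^{m+1}u\|_1\le(1-2c_0+C|t|\theta^m)\|u\|_\infty+\rho^m[u].\tag{5.8}$$

Take $C_1\ge1$ in (3.1) and define
$$\|u\|_{(t)}=\max\Big\{\|u\|_\infty,\frac{[u]}{2C_1|t|}\Big\}.$$
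Suppose $\|u\|_{(t)}\le1$ and put $v=P_t^{m+1}u$. By (3.1), $\||v|\|_B\le2\|v\|_B\le C|t|$. Using (P1) and (5.8),
$$\|P_t^{2m+1}u\|_\infty\le\|P^m|v|\|_\infty\le\|v\|_1+C|t|\tau_B^m\le1-2c_0+C|t|(\theta^m+\rho^m+\tau_B^m).$$
By (3.1) again,
$$\frac{[P_t^{2m+1}u]}{2C_1|t|}\le C_1\rho^{2m+1}+\frac12.$$
Take $m=\lceil K\log|t|\rceil$ with $K$ a large constant. Both right-hand sides are then at most $1-c_0$, so $\|P_t^{2m+1}\|_{(t)}\le1-c_0$. Iterate this bound, and use the $L^\infty$ contraction for the remaining steps. This gives (5.6).

The space $B$ contains the indicators of cylinders, so it is dense in $L^1$. Hence $P_t^n\to0$ strongly on $L^1$ for $|t|\ge t_0$. If $e^{itf}=z\,u\circ T/u$ with $t\ne0$ and $|u|=1$, then $P_{jt}(u^j)=z^ju^j$ for every integer $j$. This is impossible when $|jt|\ge t_0$. ∎

## 6. Proofs of Theorem 2 and Theorem 1(a)

We may assume $\mu(f)=0$. Proposition 8 gives $\sigma>0$ whenever $f$ is not cohomologous to a constant. This includes every non-arithmetic $f$.

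**The expansions.** Let $r=\lfloor p\rfloor-2$. Define polynomials $A_j$ by the formal power series in $\varepsilon$
$$\exp\Big(\sum_{j=3}^{r+2}\frac{\kappa_jy^j\varepsilon^{j-2}}{j!\,\sigma^j}\Big)\Big(1+\sum_{j=1}^rb_j\Big(\frac{y\varepsilon}\sigma\Big)^j\Big)=1+\sum_{j\ge1}A_j(y)\varepsilon^j.$$
Since $A_j(0)=0$, there are polynomials $Q_j$ with $(Q_j\Phi')'=A_j(-d/dx)\Phi'$. Put $G_n=\Phi+\Phi'\sum_{j=1}^rn^{-j/2}Q_j$. Its Fourier–Stieltjes transform is
$$\widehat G_n(\xi)=e^{-\xi^2/2}\Big(1+\sum_{j=1}^rn^{-j/2}A_j(i\xi)\Big).$$

Let $F_n$ be the distribution function of $S_n/(\sigma\sqrt n)$ under $\nu$. The derivatives $G_n'$ are uniformly bounded. Esseen's smoothing inequality [Fe, XVI.3] therefore gives, for every $\Lambda>0$,
$$\sup|F_n-G_n|\le\frac1\pi\int_{-\Lambda}^\Lambda\frac{|\widehat F_n(\xi)-\widehat G_n(\xi)|}{|\xi|}\,d\xi+\frac C\Lambda.\tag{6.1}$$

Put $t=\xi/(\sigma\sqrt n)$ and first suppose $|t|\le\delta$. Write $\lambda(t)^n=e^{-\xi^2/2+X+Y}$, where $X=n\sum_{3\le j\le p}\kappa_j(it)^j/j!$. By Proposition 8,
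$$|X|\le C|\xi|^3n^{-1/2},\qquad|Y|\le n^{-(p-2)/2}|\xi|^p\epsilon(t),$$
where $\epsilon$ is bounded and tends to zero at zero. After decreasing $\delta$ we also have $|X|+|Y|\le\xi^2/4$. Hence
$$\Big|e^{X+Y}-\sum_{l\le r}\frac{X^l}{l!}\Big|\le e^{\xi^2/4}\big(|Y|+|X|^{r+1}\big).$$
Also $H(t)=1+\sum_{j=1}^rb_j(it)^j+O(|t|^{r+1})$. Multiplying and collecting powers of $n^{-1/2}$ gives
$$|\lambda(t)^nH(t)-\widehat G_n(\xi)|\le C|\xi|(1+|\xi|)^Ce^{-\xi^2/4}\big(n^{-(r+1)/2}+n^{-(p-2)/2}\epsilon(t)\big).$$
Now $r+1>p-2$. By (4.2) and dominated convergence, the range $|t|\le\delta$ contributes $o(n^{-(p-2)/2})$ to (6.1). Outside this range, the contribution of $\widehat G_n$ is exponentially small.

Take $\Lambda=Kn^{(p-2)/2}$ with $K$ fixed. There are three cases.

- If $p<3$, the whole integral lies in $|t|\le\delta$ for large $n$.
- If $p=3$ and $f$ is non-arithmetic, the remaining range is $\delta\le|t|\le K/\sigma$. Its contribution is exponentially small by (P3).
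- If (C) holds, use (P3) for $\delta\le|t|\le t_0$ and (5.6) beyond $t_0$. The contribution is $O(e^{-c'n/\log n}\log n)$ for some $c'>0$.

In each case, $\limsup_n n^{(p-2)/2}\sup|F_n-G_n|\le C/K$. Letting $K\to\infty$ proves $E(p)$. For $p=3$ with no arithmetic hypothesis, the choice $\Lambda=\delta\sigma\sqrt n$ gives the Berry–Esseen bound.

**The local theorem.** Let $f\in L^2$ be non-arithmetic. By Section 2, a tame $W\in L^q$ belongs to some $B_{q,\rho}$. First let $V$ be continuous and integrable, with compactly supported Fourier transform $\widehat V(t)=\int e^{-ity}V(y)\,dy$. Then
$$\mu\big(WV(S_n-\ell)U\circ T^n\big)=\frac1{2\pi}\int\widehat V(t)e^{-it\ell}\mu(UP_t^nW)\,dt.$$
By (P2) and (P3), up to an exponentially small error we may restrict to $|t|\le\delta$ and replace $P_t^n$ by $\lambda(t)^n\Pi_t$.

The family $\Pi_tW$ is bounded in $L^q$ and tends to $\mu(W)$ in $L^1$. Bounded functions are dense in $L^{q'}$, so $\mu(U\Pi_tW)\to\mu(U)\mu(W)$. For small $\delta$ we also have $|\lambda(t)|\le e^{-\sigma^2t^2/4}$.

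Substitute $t=\xi/\sqrt n$. Dominated convergence gives, uniformly in $\ell$,
$$\sqrt n\,\mu\big(WV(S_n-\ell)U\circ T^n\big)=\frac{\widehat V(0)\mu(U)\mu(W)}{2\pi}\int e^{-i\xi\ell/\sqrt n-\sigma^2\xi^2/2}\,d\xi+o(1).$$
This is the required formula.

For $V\in C_c(\mathbb R)$, reduce by linearity to real $V$ and $U,W\ge0$; positive and negative parts of tame functions are tame. There are continuous integrable $V_-\le V\le V_+$ with compactly supported Fourier transforms and $\int(V_+-V_-)$ arbitrarily small. This is the standard approximation in local limit theory; cf. [Br, §10.2]. Applying the formula to $V_\pm$ proves the MLLT.

**Conclusion.** We have proved Theorem 2(a) and (b). Under the hypotheses of Theorem 2(c), or of either version of Theorem 1(a), Lemma 9 gives (C). Proposition 10 then gives non-arithmeticity, and the remaining conclusions follow from the arguments above. ∎

## 7. Necessity of the moments: proof of Theorem 1(b)

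We show that one large value of $f$, at any of about $n$ times, can make $S_n$ large, even allowing for cancellation along the orbit.

Replace $f$ by $f-A$ and put $R=\sqrt n\log n$. Property $E(p)$ implies tightness of $S_j/\sqrt j$, and gives
$$\mu(|S_n|>R)=o(n^{-(p-2)/2}),\qquad\max_{j\le n}\mu(|S_j|>R)\to0.\tag{7.1}$$
By (5.5) and (2.2), there are a compact interval $J\subset I$ and $c>0$ such that
$$\mu(J\cap T^{-1}F)\ge c\,\mu(F)\quad\text{for every measurable }F.\tag{7.2}$$

**Step 1: the past of a point of $J$.** By (5.2), the sum $M(\omega)=\sum_{l\ge1}\operatorname{osc}(f,h_{\omega,l}J)$ is almost surely finite. Note that $S_j(h_{\omega,j}y)=\sum_{l=1}^jf(h_{\omega,l}y)$.

Suppose $y\in J$ and $|S_j(h_{\omega,j}y)|>2R$. Then either $M(\omega)>R$, or $|S_j|>R$ on all of $h_{\omega,j}J$. By (2.1), (2.2) and (7.1), for large $n$, all $j\le n$ and all $y\in J$,
$$P^j1_{\{|S_j|>2R\}}(y)\le C\,\mathbb P(M>R)+C\mu(|S_j|>R)\le\tfrac12.\tag{7.3}$$

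**Step 2: the future of a large value.** Let $L=\lceil K\log n\rceil$, with $K$ chosen so that $\theta^L\le n^{-p}$. Let $E_0$ be the union of the $L$-cylinders on which $|f|>8R$, and put $\epsilon_n=\mu(E_0)$. By (2.3),
$$\mu(|f|>8R+1)\le\epsilon_n+Cn^{-p}.\tag{7.4}$$
Up to a null set, $E_1=E_0\cup TE_0$ is a union of $L$-cylinders, and $\mu(E_1)\le C\epsilon_n$.

Put $F_m=E_1\cap\{|S_m|>4R\}$. Since $f=S_{m+1}-S_m\circ T$, we have $E_0\subset F_{m+1}\cup T^{-1}F_m$. Thus $\mu(F_m)+\mu(F_{m+1})\ge\epsilon_n$, and
$$\sum_{m=0}^{n-1}\mu(F_m)\ge\lfloor n/2\rfloor\epsilon_n.\tag{7.5}$$
As $f$ is bounded on $J$, for large $n$ we have $|S_{m+1}|>3R$ on $J\cap T^{-1}F_m$.

**Step 3: a second moment argument.** For $0\le j<n$ let
$$\mathcal A_j=\{|S_j|\le2R\}\cap T^{-j}\big(J\cap T^{-1}F_{n-j-1}\big).$$
By (7.2), (7.3) and (7.5), $\sum_j\mu(\mathcal A_j)\ge cn\epsilon_n$. For $x\in\mathcal A_j$ we have $|S_n(x)|>R$ and $T^{j+1}x\in E_1$. Therefore $N=\sum_{j=1}^n1_{E_1}\circ T^j$ satisfies
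$$\int_{\{|S_n|>R\}}N\,d\mu\ge cn\epsilon_n.$$
By (2.2), $\mu(E_1\cap T^{-j}E_1)\le C\epsilon_n^2$ for $j\ge L$. Hence $\mu(N^2)\le C(nL\epsilon_n+n^2\epsilon_n^2)$. The Cauchy–Schwarz inequality gives
$$\mu(|S_n|>R)\ge c\,\frac{n\epsilon_n}{L+n\epsilon_n}.$$

By (7.1) the left side is $o(n^{-(p-2)/2})$, and in particular tends to zero. So $\epsilon_n=O(n^{-p/2}\log n)$. With (7.4),
$$\mu\big(|f|>9\sqrt n\log n\big)=O(n^{-p/2}\log n).$$
This implies $f\in L^q$ for every $q<p$. ∎

## 8. The zeta function: proof of Theorem 3

Put $f(x)=\psi(\cot\pi x)$ and let $T$ be the doubling map. Since $\zeta'$ grows polynomially on vertical lines, $f\in\mathcal S$. Also $f\in L^q$ if and only if $\psi\in L^q(\mathsf m)$.

**The function $f$ is not Lipschitz.** If it were, $\psi$ would have finite limits at $\pm\infty$.

The modulus $|\zeta(\beta+it)|$ is unbounded. For $\beta\ge\frac12$ this is [Ti, Theorem 8.12]. For $\beta<\frac12$ it then follows from the functional equation, in the form
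$$|\zeta(\beta+it)|\asymp|t|^{1/2-\beta}|\zeta(1-\beta+it)|\qquad(|t|\ge1).\tag{8.1}$$

For the real and imaginary parts, fix $y>0$ and let $X\ge1$. Move the contour to $\Re s=2$, crossing the pole at $s=1$, and integrate the Dirichlet series term by term. This gives
$$\frac1{X\sqrt\pi}\int\zeta(\beta+it)\,y^{it}e^{-t^2/X^2}dt=\sum_{n\ge1}n^{-\beta}e^{-X^2\log^2(y/n)/4}+O(1/X).$$
As $X\to\infty$, the limit is $2^{-\beta}$ for $y=2$ and zero for $y=\frac12$. So the corresponding averages of $2^{it}\Re\zeta(\beta+it)$ and $2^{it}\Im\zeta(\beta+it)$ have nonzero limits. For a continuous $\psi$ with finite limits at $\pm\infty$, the averages of $2^{it}\psi(t)$ tend to zero.

Thus Theorem 1 applies to all three functions, and it remains to determine their integrability.

**The three functions have the same integrability.** The entire function $F(s)=\zeta(s)-1/(s-1)$ is $O((1+|s|)^{1-\beta})$ on $\Re s\ge\beta$, by the convexity bound [Ti, §5.1]. Hence
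$$z\mapsto F\Big(\beta+\frac{1+z}{1-z}\Big)$$
is $O(|1-z|^{\beta-1})$ on the unit disc and belongs to the Hardy space $H^1$. Its boundary value at $e^{2\pi ix}$ is $F(\beta+i\cot\pi x)$.

By M. Riesz's theorem on conjugate functions, for $1<q<\infty$ the real part of this boundary function is in $L^q$ if and only if the imaginary part is. The term $1/(s-1)$ is bounded on the line. So for each choice of $\psi$,
$$\psi\in L^q(\mathsf m)\iff\int_1^\infty|\zeta(\beta+it)|^q\,\frac{dt}{t^2}<\infty.\tag{8.2}$$

**Parts (a) and (b).** We use two classical estimates [Ti, Chapter VII]:
$$\int_X^{2X}|\zeta(\beta+it)|^4dt\ll X^{1+\varepsilon}\quad(\tfrac12\le\beta<1),\qquad\int_X^{2X}|\zeta(\beta+it)|^2dt\gg X\quad(\tfrac12<\beta<1).$$
The first, together with Hölder's inequality, (8.1) and (8.2), gives $\psi\in L^p(\mathsf m)$ when $p\le4$ and $p(\frac12-\beta)<1$. For $p=2$ this covers every $\beta\in(0,1)$. Theorem 1(a) now proves (a) and the positive statement in (b).

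If $p(\frac12-\beta)>1$, put $q=(\frac12-\beta)^{-1}\in(2,p)$. The second estimate, Hölder's inequality and (8.1) give $\int_X^{2X}|\zeta(\beta+it)|^qdt\gg X^2$. So $\psi\notin L^q(\mathsf m)$, and $E(p)$ fails by Theorem 1(b).

**Part (c).** Heath-Brown [HB] proved that $\int_0^X|\zeta(\frac12+it)|^{12}dt\ll X^2\log^{17}X$. For $p<12$, Hölder's inequality gives $\int_X^{2X}|\zeta(\frac12+it)|^pdt\ll X^{1+p/12+\varepsilon}$. Thus the integral in (8.2) converges for $q=p$, and Theorem 1(a) applies.

**Part (d).** The Lindelöf hypothesis implies $\zeta(\beta+it)\ll|t|^{\max\{0,1/2-\beta\}+\varepsilon}$ for $|t|\ge1$ [Ti, §13.1]. Then $\psi\in L^p(\mathsf m)$ whenever $p(\frac12-\beta)<1$, and Theorem 1(a) gives $E(p)$.

Conversely, suppose that $\beta=\frac12$ and $E(p)$ holds for all $p$. By Theorem 1(b), the integral in (8.2) converges for every $q$. Let $t\ge2$ and suppose $M=|\zeta(\frac12+it)|\ge2$. Since $\zeta'(\frac12+iy)=O(y)$ for $y\ge1$, we have $|\zeta(\frac12+iy)|\ge M/2$ for $y\in[t,t+c/t]$. Hence $M^qt^{-3}\le C_q$. So $\zeta(\frac12+it)=O(t^{3/q})$ for every $q$, which is the Lindelöf hypothesis. ∎
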